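# Diffusion Limits for Sequentially Randomized Experiments via Wald's Identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the diffusion limit of Kuang and Wager for bandit experiments with mean rewards of order $1/\sqrt n$. Such an experiment carries three exact martingales. Two are Wald's identities, and the third compensates the pull counts. One fourth-moment estimate gives tightness and carries all three martingales to the limit, where they yield the stochastic differential equation. No generator and no central limit theorem is used. The theorem as originally stated needs a correction: a two-armed example shows that a Lipschitz sampling function guarantees neither uniqueness nor convergence. We prove convergence for every continuous sampling function whose limit equation has a unique solution, and so cover every case in which the original conclusion is true. Uniqueness holds for all positive, locally Lipschitz sampling functions.

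*Keywords*: Diffusion approximation, Multi-armed bandit, Wald's identities.

## 1 Introduction

In a sequential experiment, past rewards determine which arm is sampled next. This feedback makes the exact law of the experiment hard to describe. Kuang and Wager (2024) proposed approximating it by letting the mean rewards shrink as $1/\sqrt n$ while the horizon $n$ grows. Their main theorem concerns experiments whose rescaled sampling functions converge to a Lipschitz function $\psi$. It asserts that the rescaled pull counts $Q$ and cumulative rewards $S$ converge weakly to the unique solution of

$$
\begin{aligned}
dQ_{k,t}&=\psi_k(Q_t,S_t)\,dt,\\
dS_{k,t}&=\mu_k\psi_k(Q_t,S_t)\,dt+\sigma_k\sqrt{\psi_k(Q_t,S_t)}\,dB_{k,t},\qquad (Q_0,S_0)=0.
\end{aligned}\tag{1}
$$

This is Theorem 1 in the June 2023 arXiv version of their paper, to which we refer throughout. Earlier proofs derive (1) from a general functional limit theorem. Our aim is to show that the structure of a bandit makes such a theorem unnecessary.

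### 1.1 Overview of Main Results

Once we condition on the arm that is pulled, the mean and variance of the reward no longer depend on the state. The centered reward of an arm is therefore a martingale, and its square is compensated by a constant multiple of the pull count. These two martingales are polynomials in $(Q,S)$ of degree at most two, and they do not involve the sampling rule. The rule enters only through a third martingale, the pull count minus the accumulated sampling probability. We pass all three to the limit at once. The third vanishes there because its paths are Lipschitz, and the other two then give (1).

The result is Theorem 1. For any continuous $\psi$, the sample paths are tight and every limit point solves (1). They therefore converge whenever (1) has a unique solution in law. Proposition 3 gives uniqueness when each $\sqrt{\psi_k}$ is locally Lipschitz. This includes tempered greedy sampling, Luce's rule, smoothed Thompson sampling and exploration sampling.

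We do not prove the assertion that Lipschitz continuity of $\psi$ alone suffices, because **that assertion is false**. Proposition 4 satisfies all the hypotheses of the original theorem and violates each of its conclusions. Since uniqueness is one of those conclusions, Theorem 1 covers every instance in which the original statement holds.

### 1.2 Related Work

Kuang and Wager (2024) compute the local moments of the transition kernel, remove a truncation, and apply the theorem of Stroock and Varadhan (1979, Chapter 11) on the convergence of Markov chains. Tightness and the identification of the limit take place inside that theorem.

Fan and Glynn (2021) independently obtained the limit for Thompson sampling, and they note that their method extends to the present class of experiments. They combine tightness criteria in Skorokhod space, the martingale functional central limit theorem and the continuous mapping theorem. Their approach also handles weakly dependent rewards, which ours does not.

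Adusumilli (2026) constructs subsequential limits for arbitrary policies in parametric models, starting from the Brownian limits of the arms' partial sums and a multiparameter filtration. His Lemma 1 observes that the limiting scores are martingales whose quadratic variations are the allocations. We obtain the corresponding property directly from the finite experiment and construct the Brownian motion last.

The general plan of proving tightness and then identifying the limit through martingales is classical; see Stroock and Varadhan (1979), Ethier and Kurtz (1986, Chapter 7) and Whitt (2007). The first two martingales go back to Wald (1947), and the construction of the Brownian motion to Doob (see Karatzas and Shreve, 1991, Theorem 3.4.2). The simplification here comes from the choice of martingales. It removes the need for Taylor expansions, truncation, the Skorokhod topology, convergence of stochastic integrals, and any prior invariance principle. Our counterexample adapts the mechanism of Girsanov (1962), in which a diffusion can either remain at a zero of its coefficient or leave it.

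## 2 K-Armed Experiments in the Weak Signal Regime

We use the model of Kuang and Wager, written directly in rescaled variables. Let $\mathcal D=[0,1]^K\times\mathbb R^K$, and let $\Delta^K$ be the set of probability vectors on $\{1,\dots,K\}$. Let $\mathcal C$ be the space of continuous paths $[0,1]\to\mathbb R^{2K}$ with the uniform norm.

**Definition 1 (Sequentially randomized Markov experiment).** An experiment of horizon $n$ is specified by reward laws $P^n_1,\dots,P^n_K$ and a measurable sampling function $\psi^n:\mathcal D\to\Delta^K$. It produces actions $A_i$ and rewards $Y_i$, with history $\mathcal H_i=\sigma(A_1,Y_1,\dots,A_i,Y_i)$. Its state $Z^n=(Q^n,S^n)\in\mathcal C$ is defined at the grid times $i/n$ by

$$
Q^n_{k,i/n}=\frac1n\sum_{j\le i}\mathbf 1\{A_j=k\},\qquad
S^n_{k,i/n}=\frac1{\sqrt n}\sum_{j\le i}\mathbf 1\{A_j=k\}Y_j,
$$

and by linear interpolation in between. The dynamics are

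$$
\mathbb P(A_i=k\mid\mathcal H_{i-1})=\psi^n_k\big(Z^n_{(i-1)/n}\big),\qquad
Y_i\mid(\mathcal H_{i-1},A_i)\sim P^n_{A_i}.\tag{2}
$$

**Definition 2 (Weak signal regime).** The reward laws are in the weak signal regime if their means $\mu^n_k$ and standard deviations $\sigma^n_k$ satisfy $\sqrt n\,\mu^n_k\to\mu_k\in\mathbb R$ and $\sigma^n_k\to\sigma_k\in[0,\infty)$.

**Definition 3 (Solution).** A solution of (1) is a continuous $\mathcal D$-valued process $Z=(Q,S)$ that satisfies (1) on $[0,1]$. It may be defined on any probability space, and must be adapted to a filtration for which $B$ is a standard $K$-dimensional Brownian motion. The solution is *unique in law* if all solutions have the same law on $\mathcal C$.

The following limiting sampling functions arise in Kuang and Wager's examples, with $K\ge2$.

**Example 1.** Tempered greedy sampling has $\psi_k(q,s)\propto\exp\{\alpha s_k/(q_k+c)\}$, and Luce's rule has $\psi_k(q,s)\propto\max(s_k,\alpha)$. Here $\alpha,c>0$.

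**Example 2.** For $c>0$ and $\sigma_k>0$, put $a_k=s_k/(q_k+c\sigma_k^2)$ and $v_k=\sigma_k/\sqrt{q_k+c\sigma_k^2}$. Smoothed Gaussian Thompson sampling selects arm $k$ with probability

$$
\rho_k(q,s)=\mathbb E\prod_{l\ne k}\Phi\Big(\frac{a_k-a_l+v_kG}{v_l}\Big),
$$

where $G$ is standard normal with distribution function $\Phi$. Exploration sampling has $\psi_k\propto\rho_k(1-\rho_k)$.

## 3 Convergence to a Diffusion Limit

We first state the convergence theorem and then give a condition for uniqueness. The proofs are in Appendix A.

### 3.1 Continuous Limiting Sampling Functions

**Theorem 1.** *Consider a sequence of experiments as in Definition 1, with reward laws in the weak signal regime and uniformly bounded fourth moments. Suppose that $\psi^n\to\psi$ uniformly on compact subsets of $\mathcal D$, where $\psi$ is continuous.*

*(a) The sequence $(Z^n)$ is tight in $\mathcal C$, and each weak limit point is the law of a solution of (1). In particular, a solution exists.*

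*(b) If the solution $Z$ of (1) is unique in law, then $Z^n$ converges weakly to $Z$ in $\mathcal C$. Moreover, $\mathbb E f(Z^n_t)\to\mathbb E f(Z_t)$ for every $t\in[0,1]$ and every bounded continuous $f:\mathbb R^{2K}\to\mathbb R$.*

Pathwise uniqueness implies uniqueness in law, so (b) applies under either meaning of "unique solution."

The regret $R^n=n\max_k\mu^n_k-\sum_{i\le n}\mu^n_{A_i}$ satisfies

$$
R^n/\sqrt n=\max_k\sqrt n\mu^n_k-\sum_k\sqrt n\mu^n_k\,Q^n_{k,1}.
$$

Since $Q^n$ is bounded, we obtain the following consequence.

**Corollary 2.** *In the setting of Theorem 1(b), $\mathbb E R^n/\sqrt n\to\max_k\mu_k-\sum_k\mu_k\,\mathbb E Q_{k,1}$.*

### 3.2 Positive Lipschitz Limiting Sampling Functions

**Proposition 3.** *Suppose that each $\sqrt{\psi_k}$ is locally Lipschitz on $\mathcal D$. This holds, in particular, if each $\psi_k$ is positive and locally Lipschitz. Then (1) has a strong solution, which is pathwise unique and unique in law.*

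**Examples 1 and 2 (continued).** The functions in Example 1 are ratios of positive, locally Lipschitz functions. In Example 2, the function $\Phi$ is positive, bounded and Lipschitz. On each compact set, its argument is Lipschitz in $(q,s)$ with a constant of order $1+|G|$. Hence $\rho_k$ is locally Lipschitz and takes values in $(0,1)$. Proposition 3 and Theorem 1(b) thus apply to all four rules.

## 4 The Insufficiency of Lipschitz Continuity

For uniqueness, Kuang and Wager refer to Karatzas and Shreve (1991, Theorem 5.2.9). That result requires the dispersion coefficients $\sigma_k\sqrt{\psi_k}$ to be Lipschitz. Their argument checks this property only for the variances $\sigma_k^2\psi_k$. The difference matters where a sampling probability vanishes.

Take $K=2$, $P^n_1=\mathcal N(0,1)$ and $P^n_2=\mathcal N(n^{-1/2},1)$. Let $\psi^n_2=1-\psi^n_1$, where

$$
\psi^n_1(q,s)=\min\{1,\ \varepsilon_n+q_1+|s_1|\},\qquad
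\varepsilon_n=\begin{cases}0,&n\text{ even},\\ n^{-1/2},&n\text{ odd}.\end{cases}\tag{3}
$$

The rewards are in the weak signal regime and have bounded fourth moments. The sampling functions converge uniformly to the Lipschitz function with $\psi_1(q,s)=\min\{1,q_1+|s_1|\}$. All hypotheses of the original theorem are therefore met.

**Proposition 4.** *In the experiments (3), $Q^n_{1,1}=0$ almost surely for even $n$. There is also an $a>0$ such that $\mathbb P(Q^n_{1,1}\ge a)\ge1/2$ for all large odd $n$. Consequently, $Z^n$ does not converge weakly, $\mathbb E Q^n_{1,1}=\mathbb E R^n/\sqrt n$ does not converge, and (1) has two solutions with different laws.*

## 5 Discussion

The proof uses the regularity of $\psi$ in two separate places. Continuity is enough to show that every limit point solves (1), and this holds for every sequence $\psi^n$ that converges locally uniformly. More regularity is needed only to decide whether (1) determines a single law. Proposition 4 shows that this second question can affect the regret, since a vanishing change in the sampling rule may change $\mathbb E R^n$ by order $\sqrt n$.

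Our statements do not cover discontinuous limiting rules. These include UCB, and also undersmoothed Thompson sampling, whose sampling function is discontinuous at the origin.

## Appendix A: Proofs of Main Results

Besides the basic properties of the Itô integral, the proof of Theorem 1 uses the following textbook facts.

- **Kolmogorov's criterion.** If continuous processes start at $0$ and satisfy $\sup_n\|Z^n_t-Z^n_s\|_{L^p}\le C|t-s|^{1/2}$ for some $p>2$, then their laws are tight and relatively compact on $\mathcal C$ (Revuz and Yor, 1999, Theorem XIII.1.8).
- **Skorokhod's representation.** A weakly convergent sequence of laws on $\mathcal C$ can be realized by an almost surely convergent sequence (Billingsley, 1999, Theorem 6.7).
- **Finite variation.** A continuous martingale with paths of finite variation is constant (Revuz and Yor, 1999, Proposition IV.1.2).
- **Lévy's characterization.** Continuous local martingales $B_k$ with $B_{k,0}=0$ and $\langle B_k,B_l\rangle_t=\delta_{kl}t$ form a standard Brownian motion (Karatzas and Shreve, 1991, Theorem 3.3.16).

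### A.1 Proof of Theorem 1

For any time $t$, write $t_n=\lfloor nt\rfloor/n$.

**Step 1: Three martingales.** Let $\xi_{k,i}=\mathbf 1\{A_i=k\}(Y_i-\mu^n_k)$. Only one arm is pulled in each period, so (2) gives

$$
\mathbb E[\xi_{k,i}\mid\mathcal H_{i-1},A_i]=0,\qquad
\mathbb E[\xi_{k,i}\xi_{l,i}\mid\mathcal H_{i-1},A_i]=\delta_{kl}(\sigma^n_k)^2\,\mathbf 1\{A_i=k\}.\tag{4}
$$

At grid times $t$, define

$$
\begin{aligned}
M^n_{k,t}&=S^n_{k,t}-\sqrt n\mu^n_k\,Q^n_{k,t}=n^{-1/2}\textstyle\sum_{i\le nt}\xi_{k,i},\\
N^n_{kl,t}&=M^n_{k,t}M^n_{l,t}-\delta_{kl}(\sigma^n_k)^2Q^n_{k,t},\\
D^n_{k,t}&=Q^n_{k,t}-\textstyle\int_0^t\psi^n_k(Z^n_{u_n})\,du.
\end{aligned}\tag{5}
$$

These are $\mathcal H_{nt}$-martingales, the first two by (4) and the third by (2). Each is a function of the path $Z^n$.

**Step 2: One moment bound.** Let $\kappa$ bound the fourth central moments of all the $P^n_k$. Then $\mathbb E\xi_{k,i}^4\le\kappa$ and $\mathbb E[\xi_{k,i}^2\mid\mathcal H_{i-1}]\le\sqrt\kappa$. Fix $k$ and $j$, and put $T_m=\xi_{k,j+1}+\dots+\xi_{k,j+m}$, so that $\mathbb E T_m^2\le m\sqrt\kappa$. Apply the inequality

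$$
(x+y)^4\le x^4+4x^3y+8x^2y^2+3y^4
$$

with $x=T_m$ and $y=\xi_{k,j+m+1}$. The term $4x^3y$ has mean zero, so $\mathbb E T_{m+1}^4\le\mathbb E T_m^4+8\kappa m+3\kappa$. By induction, $\mathbb E T_m^4\le4\kappa m^2$.

Each $Q^n_k$ is 1-Lipschitz and $\sqrt n\mu^n_k$ is bounded. Hence, at grid times,

$$
\|Z^n_t-Z^n_s\|_{L^4}\le C|t-s|^{1/2},\tag{6}
$$

with $C$ independent of $n$. If $s$ and $t$ lie in one grid cell, linearity bounds the left side by $n|t-s|\cdot Cn^{-1/2}\le C|t-s|^{1/2}$. Any interval splits into at most three intervals of these two kinds, so (6) holds for all $s,t$ with constant $3C$. Kolmogorov's criterion gives tightness. Taking $s=0$ also shows that the martingales (5) are bounded in $L^2$, uniformly in $n$ and $t$.

**Step 3: Passage to the limit.** Let $Z=(Q,S)$ be a weak limit along a subsequence. By Skorokhod's representation, we may assume that $Z^n\to Z$ uniformly, almost surely, along this subsequence. Since $\psi^n\to\psi$ locally uniformly and $\psi$ is continuous, $\psi^n(Z^n_{u_n})\to\psi(Z_u)$ for every $u$.

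Let $X^n$ be any of the martingales (5). Using bounded convergence for the integral, we get $X^n_{t_n}\to X_t$ almost surely, where $X$ is the corresponding process among

$$
M_k=S_k-\mu_kQ_k,\qquad
N_{kl}=M_kM_l-\delta_{kl}\sigma_k^2Q_k,\qquad
D_k=Q_k-\int_0^{\cdot}\psi_k(Z_u)\,du.
$$

For $s\le t$ and bounded continuous $g:\mathcal C\to\mathbb R$, Step 1 gives

$$
\mathbb E\big[(X^n_{t_n}-X^n_{s_n})\,g(Z^n_{\cdot\wedge s_n})\big]=0.
$$

This identity depends only on the law of $Z^n$, so it holds on the new probability space. The integrands converge almost surely and are bounded in $L^2$. Therefore $\mathbb E[(X_t-X_s)\,g(Z_{\cdot\wedge s})]=0$. Thus $M_k$, $N_{kl}$ and $D_k$ are continuous martingales in the filtration of $Z$.

The martingale $D_k$ starts at zero and has Lipschitz paths, so it vanishes. The martingale $N_{kl}$ identifies the bracket of $M_k$ and $M_l$. We conclude that

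$$
Q_{k,t}=\int_0^t\psi_k(Z_u)\,du,\qquad
\langle M_k,M_l\rangle_t=\delta_{kl}\sigma_k^2Q_{k,t}.\tag{7}
$$

**Step 4: The Brownian motion.** Put $\eta_{k,t}=\sigma_k\sqrt{\psi_k(Z_t)}$, so that $d\langle M_k\rangle_t=\eta_{k,t}^2\,dt$. Adjoin a standard $K$-dimensional Brownian motion $W$ independent of $Z$. In the augmented filtration of $(Z,W)$, define

$$
B_{k,t}=\int_0^t\mathbf 1\{\eta_{k,u}>0\}\,\eta_{k,u}^{-1}\,dM_{k,u}+\int_0^t\mathbf 1\{\eta_{k,u}=0\}\,dW_{k,u}.
$$

By (7), $\langle B_k,B_l\rangle_t=\delta_{kl}t$, so $B$ is a standard Brownian motion. The martingale

$$
M_k-\int_0^\cdot\eta_k\,dB_k=\int_0^\cdot\mathbf 1\{\eta_k=0\}\,dM_k
$$

has zero bracket and hence vanishes. Thus $S_k=\mu_kQ_k+\int_0^\cdot\eta_k\,dB_k$. Together with the first identity in (7), this is (1), and (a) is proved.

Under uniqueness in law, the relatively compact sequence of laws of $Z^n$ has only one limit point, so it converges. The last claim in (b) follows because $z\mapsto f(z_t)$ is bounded and continuous on $\mathcal C$. ∎

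### A.2 Proof of Proposition 3

The square root is Lipschitz on compact subsets of $(0,\infty)$, which gives the assertion about positive $\psi_k$.

Under the hypothesis, all coefficients of (1) are locally Lipschitz. Let $Z$ and $Z'$ be solutions with the same filtration and the same $B$. Let $\tau_r$ be the first time that either has norm $r$, and put $h(t)=\mathbb E|Z_{t\wedge\tau_r}-Z'_{t\wedge\tau_r}|^2$. The Cauchy–Schwarz inequality and the Itô isometry give $h(t)\le C_r\int_0^th(u)\,du$. Gronwall's inequality yields $h=0$, and letting $r\to\infty$ proves pathwise uniqueness. This is Itô's usual argument.

A solution exists by Theorem 1(a), applied with Gaussian rewards and $\psi^n=\psi$. The Yamada–Watanabe theorem states that pathwise uniqueness implies uniqueness in law and, when a solution exists, strong existence (Karatzas and Shreve, 1991, Proposition 5.3.20 and Corollary 5.3.23). ∎

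### A.3 Proof of Proposition 4

The probability of pulling arm 1 changes only when that arm is pulled. For even $n$ it starts at zero, so arm 1 is never pulled.

Let $n$ be odd. Draw the successive rewards $G_1,G_2,\dots$ of arm 1 in advance, and choose the actions using independent uniform variables. Continue the rule (3) beyond period $n$. After $j$ pulls of arm 1, its sampling probability is

$$
p_j=\min\Big\{1,\ \frac1{\sqrt n}+\frac jn+\frac{|G_1+\dots+G_j|}{\sqrt n}\Big\}.
$$

Given the sequence $(G_i)$, the wait for its next pull is geometric with mean $1/p_j$.

We have $1/p_0=\sqrt n$. For $j\ge1$, put $x=j/n$ and $G=(G_1+\dots+G_j)/\sqrt j$. Then $G$ is standard normal, so $\gamma=\mathbb E|G|^{-1/2}$ is finite. Since $x+\sqrt x\,|G|\ge2x^{3/4}|G|^{1/2}$,

$$
\mathbb E[1/p_j]\le1+\tfrac\gamma2\,(n/j)^{3/4}.
$$

Summing over $j<m$, the period $\theta_m$ of the $m$-th pull of arm 1 satisfies

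$$
\mathbb E\theta_m\le\sqrt n+m+2\gamma\,n^{3/4}m^{1/4}.
$$

Choose $a>0$ with $a+2\gamma a^{1/4}<1/2$, and take $m=\lceil an\rceil$. For large odd $n$ we have $\mathbb E\theta_m\le n/2$. Markov's inequality then gives

$$
\mathbb P(Q^n_{1,1}\ge a)=\mathbb P(\theta_m\le n)\ge1/2.
$$

Hence $\mathbb E Q^n_{1,1}$ is zero for even $n$ and at least $a/2$ for large odd $n$. Since $Q^n_{1,1}\in[0,1]$, the sequence $Z^n$ cannot converge weakly.

By Theorem 1(a), the even and odd subsequences each have a weak limit point that solves (1). The first has $\mathbb E Q_{1,1}=0$ and the second has $\mathbb E Q_{1,1}\ge a/2$, so their laws differ. ∎
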